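\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}^\beta}
\newcommand{\Qb}{\mathbb{Q}^\beta}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Cj}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\MA}{MA}

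\begin{document}

\title[Spectral gap for the multidimensional Wasserstein diffusion]{Spectral gap for the multidimensional Wasserstein diffusion and its link to the stability of Brenier potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entropic measure of von Renesse and Sturm satisfies a Poincar\'e inequality for the Wasserstein gradient, over every convex body, flat torus and round sphere, in all dimensions and at all temperatures. Consequently, Sturm's multidimensional Wasserstein diffusion over these spaces converges exponentially fast to equilibrium. We also show that over the standard torus of dimension $d\geq2$ the underlying energy is not closable, in contrast with dimension one. The Poincar\'e inequality rests on a stability estimate for optimal transport which holds for arbitrary measures. We derive it from a positivity property of the linearized Monge-Amp\`ere equation recently exploited by Letrouit and Manole.
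\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The heat equation is the gradient flow of the entropy on the Wasserstein space. It is natural to add noise to this flow, and to look for a diffusion on the space of probability measures whose equilibrium is formally the Gibbs measure of the entropy. Over an interval or a circle, this \emph{Wasserstein diffusion} was constructed by von Renesse and Sturm \cite{vRS}, and D\"oring and Stannat \cite{DS} proved exponential convergence to equilibrium in the case of the interval. In higher dimension, Sturm constructed the equilibrium measure in \cite{Sturm1} and a reversible process in \cite{Sturm2}. It has remained unknown whether this process is ergodic. The purpose of this paper is to show that it has a spectral gap.

Let $M$ be a closed connected Riemannian manifold or a convex body, of dimension $d$, and let $m$ be its normalized volume measure. We equip the set $\calP(M)$ of probability measures on $M$ with the distance $W_2$. For a function $\varphi$ on $M$, put
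$$\varphi^c(y)=\sup_{x\in M}\big\{-\tfrac12\dist^2(x,y)-\varphi(x)\big\},$$
and call $\varphi$ $c$-convex if $\varphi^{cc}=\varphi$. By the theorems of Brenier and McCann \cite{Brenier,McCann}, every $\nu\in\calP(M)$ equals $\exp(\nabla\varphi_\nu)_\#m$ for a $c$-convex function $\varphi_\nu$, unique up to a constant. Exchanging this potential with its conjugate defines the \emph{conjugation map}
\begin{equation}
\Cj(\nu)=\exp(\nabla u_\nu)_\#m,\qquad\text{where }u_\nu=\varphi_\nu^c .
\end{equation}
The map $\nu\mapsto u_\nu$ is continuous into $C(M)/\R$, and $\Cj$ is a continuous involution of $\calP(M)$, see \cite{Sturm1}. On $[0,1]$, it exchanges distribution functions and quantile functions. For $\beta>0$, the \emph{entropic measure} is
$$\Pb=\Cj_\#\Qb,$$
where $\Qb$ is the Dirichlet-Ferguson measure with intensity $\beta m$, recalled in Section~\ref{s:DF}.

A \emph{cylinder function} on $\calP(M)$ is a function $F(\mu)=\Phi(\int V_1\,\dd\mu,\dots,\int V_k\,\dd\mu)$, with $\Phi$ and the $V_j$ smooth. Its Wasserstein gradient at $\mu$ is the vector field $\nabla_WF(\mu)=\sum_j\partial_j\Phi\,\nabla V_j$, and we write $|\nabla_WF|(\mu)$ for the norm of this field in $L^2(\mu)$. The energy of $F$ is
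\begin{equation}
\calE_0(F)=\int|\nabla_WF|^2\,\dd\Pb .
\end{equation}
In dimension one, $\calE_0$ is closable in $L^2(\Pb)$, and its closure generates the Wasserstein diffusion \cite{vRS}. For $d\geq2$, closability has been an open question. Sturm \cite{Sturm2} avoids it by working with the relaxed energy
\begin{equation}
\calE(F)=\inf\Big\{\liminf_{n\to\infty}\calE_0(F_n)\ :\ F_n\text{ cylinder functions},\ F_n\to F\text{ in }L^2(\Pb)\Big\},
\end{equation}
which is a regular Dirichlet form. The difficulty is that relaxation may destroy part or all of the energy. It is shown in \cite{Sturm2} that $\calE$ does not vanish identically when $M$ is a sphere or a torus. To our knowledge, there is no $M$ of dimension $d\geq2$ for which $\calE$ was known to vanish only on constants.

\subsection{Main Results}
From now on $d\geq2$. Our first result is a Poincar\'e inequality for the entropic measure.

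\begin{theorem}\label{t:main}
Let $M$ be a convex body, a flat torus, or the unit sphere, and let $\beta>0$. There is a constant $C_P<\infty$, depending only on $d$, $\diam M$ and $\beta$, such that for every cylinder function $F$,
\begin{equation}\label{e:poincare}
\Var_{\Pb}(F)\leq C_P\int|\nabla_WF|^2\,\dd\Pb .
\end{equation}
\end{theorem}

We deduce Theorem~\ref{t:main} from a deterministic property of the conjugation map. For $\nu\in\calP(M)$ and a bounded Borel function $f$, let
$$\nu[f]=\frac{e^f\nu}{\int e^f\,\dd\nu}.$$
We write $|\dot\mu_t|$ for the metric speed of a curve in $(\calP(M),W_2)$.

\begin{theorem}\label{t:action}
Let $M$ be as in Theorem~\ref{t:main}. Set $N=d$ in the two flat cases and $N=4d$ for the sphere. There is a constant $K$, depending only on $d$ and $\diam M$, with the following property. For every $\nu\in\calP(M)$ and every Borel function $f:M\to[-1,1]$, the curve $\mu_t=\Cj(\nu[tf])$, $t\in[0,1]$, is absolutely continuous, and
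\begin{equation}\label{e:action}
\int_0^1|\dot\mu_t|^2\,\dd t\leq K\|f\|_{L^N(\nu)} .
\end{equation}
\end{theorem}

Thus reweighting $\nu$ \emph{transports} its conjugate, with finite kinetic energy. It is essential that nothing is assumed about $\nu$, because $\Qb$-almost every measure is purely atomic, with a dense set of atoms.

On two-dimensional tori, the speed itself can be bounded. This gives a Poincar\'e constant of order $1/\beta$, as in the one-dimensional result of \cite{DS}.

\begin{theorem}\label{t:dim2}
If $M$ is a flat torus of dimension two, then \eqref{e:poincare} holds with $C_P=C/\beta$ for all $\beta>0$, where $C$ depends only on $\diam M$.
\end{theorem}

In view of Theorem~\ref{t:main}, one might hope that no energy at all is lost in the relaxation. Our last result shows otherwise, and answers the closability question in the negative.

\begin{theorem}\label{t:notclosable}
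Let $M=\R^d/\Z^d$ with $d\geq2$, and let $\beta>0$. Then $\calE_0$ is not closable in $L^2(\Pb)$, and $\calE(F)<\calE_0(F)$ for some cylinder function $F$.
\end{theorem}

We do not know whether \eqref{e:poincare} holds over an arbitrary closed manifold. The passage from \eqref{e:action} to \eqref{e:poincare} works for every $M$, but our proof of \eqref{e:action} uses a concavity property (Lemma~\ref{l:concave}) which depends on the geometry.

\subsection{Consequences for the Wasserstein Diffusion}
The quadratic form $\calE$ is closed and densely defined, so it generates a self-adjoint semigroup $(P_t)_{t\geq0}$ on $L^2(\Pb)$. For closed manifolds this is, up to a constant time change, the transition semigroup of the process in \cite{Sturm2}.

\begin{corollary}\label{c:gap}
Under the assumptions of Theorem~\ref{t:main}, every $F\in L^2(\Pb)$ satisfies
$$\Var_{\Pb}(F)\leq C_P\,\calE(F)\qquad\text{and}\qquad \Var_{\Pb}(P_tF)\leq e^{-2t/C_P}\Var_{\Pb}(F)\quad(t\geq0).$$
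In particular, the Wasserstein diffusion is non-degenerate and ergodic.
\end{corollary}

The first inequality follows from \eqref{e:poincare} because the variance is continuous on $L^2(\Pb)$. The second follows from the first and the identity $\frac{\dd}{\dd t}\Var_{\Pb}(P_tF)=-2\calE(P_tF)$. For the cube $[0,1]^d$, which is the direct analogue of the setting of \cite{vRS,DS}, even the non-degeneracy appears to be new.

\subsection{Connections to Earlier Work}
Two lines of research meet in this paper. The first concerns diffusions on Wasserstein spaces. The construction in \cite{vRS} relies on the quasi-invariance of $\Pb$ under diffeomorphisms of the base space, which yields an integration by parts formula. In higher dimension, closable energies have been obtained by changing the reference measure: Dello Schiavo \cite{DelloSchiavo} uses $\Qb$ itself, and Ren and Wang \cite{RW} use images of Gaussian measures. For an arbitrary reference measure, Fornasier, Savar\'e and Sodini \cite{FSS} identify the relaxed energy with the Cheeger energy. This identification gives no lower bound. The closest predecessors of Theorem~\ref{t:main} are \cite{DS,Sturm2}, together with Stannat's Poincar\'e inequality for $\Qb$ \cite{Stannat}. The latter concerns the Fleming-Viot energy, which measures the response of a function to reweighting.

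The second line of research is the quantitative stability of optimal transport. For general measures, the known estimates on transport maps are of H\"older type, see for instance \cite{Berman,DM}, and such estimates do not produce curves of finite length. Letrouit and Manole \cite{LM} recently proved a Lipschitz estimate for Brenier potentials. They linearize the Monge-Amp\`ere equation along a curve of measures, and observe that the derivative of the resulting vector field $g$ is similar to a symmetric matrix \cite[Lemma~4.4]{LM}. The term $\Tr((\nabla g)^2)$ in the Bochner-Reilly formula is therefore nonnegative whatever the target measure. This observation is our starting point, and Section~\ref{s:strategy} explains what has to be added to it.

Several other ideas are borrowed. The concavity that we need on the sphere goes back to Kim and McCann \cite{KM} and to Sei \cite{Sei}. The use of an auxiliary Monge-Amp\`ere equation as a barrier comes from K\"ahler geometry \cite{Kolodziej,GPS}. Combining a local Poincar\'e inequality with a tail estimate is a classical scheme, see \cite{BBCG}.

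\subsection{Outline}
Section~\ref{s:strategy} is an informal overview. In Section~\ref{s:reduction} we show that \eqref{e:action} implies \eqref{e:poincare}. Section~\ref{s:action} establishes \eqref{e:action}, and hence Theorems~\ref{t:main} and~\ref{t:action}. Theorem~\ref{t:dim2} is proved in Section~\ref{s:dim2}, and Theorem~\ref{t:notclosable} in Section~\ref{s:negative}. Appendix~\ref{a:omitted} contains an implicit function argument and a regularization argument.

\subsection{Notation}
Absolutely continuous measures are identified with their densities with respect to $m$. We write $\one_y$ for the indicator function of $\{y\}$, $\osc w=\max w-\min w$, and $\preceq$ for the order on symmetric matrices. Constants $C$ may change from line to line.

A curve $(\mu_t)_{t\in[0,1]}$ is absolutely continuous with square integrable speed if and only if the supremum over partitions below is finite, and in that case
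\begin{equation}\label{e:partition}
\int_0^1|\dot\mu_t|^2\,\dd t=\sup_{0=t_0<\dots<t_n=1}\ \sum_i\frac{W_2^2(\mu_{t_i},\mu_{t_{i+1}})}{t_{i+1}-t_i}.
\end{equation}
We call this quantity the \emph{action}. If $F$ is a cylinder function, Taylor's formula along an optimal coupling gives
\begin{equation}\label{e:slope}
|F(\mu')-F(\mu)|\leq|\nabla_WF|(\mu)\,W_2(\mu,\mu')+C_FW_2^2(\mu,\mu').
\end{equation}
In particular $|\frac{\dd}{\dd t}F(\mu_t)|\leq|\nabla_WF|(\mu_t)|\dot\mu_t|$ almost everywhere along absolutely continuous curves.

\section{Proof strategy}\label{s:strategy}

This section is only a guide, and the proofs do not depend on it. Let $M$ be a flat torus, let $\nu$ and $f$ be smooth with $\nu>0$, and put $\nu_t=\nu[tf]$ and $u_t=u_{\nu_t}$. Dots denote derivatives in $t$.

\subsection{Linearization of the Monge-Amp\`ere equation}
The matrix $A=I+\nabla^2u_t$ satisfies $\det A=\nu_t$. Let $Lv=\Tr(A^{-1}\nabla^2v)$. Differentiating twice gives
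\begin{equation}\label{e:heuristic}
L\dot u=f-\int f\,\dd\nu_t,\qquad L\ddot u=\Tr\big((A^{-1}\nabla^2\dot u)^2\big)-\Var_{\nu_t}(f).
\end{equation}
The trace is the term $\Tr((\nabla g)^2)\geq0$ of \cite{LM}, for the field $g=\nabla\dot u\circ(\mathrm{id}+\nabla u_t)^{-1}$. On a convex body, the coercivity estimate of \cite{LM} reads
$$\|\nabla\dot u\|_{L^2(\nu_t)}\leq C\|L\dot u\|_{L^2(\nu_t)}.$$
The speed of $\Cj(\nu_t)$, however, is controlled by $\|\nabla\dot u\|_{L^2(m)}$. For the atomic measures that we must handle, the two norms live on disjoint sets.

\subsection{Action estimates}
We use the sign of the trace pointwise instead of integrating it. By \eqref{e:heuristic}, $\ddot u$ is a subsolution of $L$ up to a bounded error. We prove a maximum principle for $L$ whose constants do not depend on $\nu$, and obtain $|\dot u|\leq C$ and $\ddot u\leq C$. Hence $u_t(y)$ is semiconcave in $t$ and semiconvex in $y$. For such a function the mixed derivative is square integrable, since two integrations by parts give
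$$\int_0^1\!\!\int|\nabla\dot u|^2\,\dd m\,\dd t=\int_0^1\!\!\int\ddot u\,(d+\Delta u)\,\dd m\,\dd t-\Big[\int\dot u\,(d+\Delta u)\,\dd m\Big]_0^1,$$
and $d+\Delta u$ is nonnegative with integral $d$.

\subsection{From the action to the variance}
The variance under $\Qb$ is controlled by the effect of inserting one atom. Growing an atom is a reweighting, so \eqref{e:action} applies. This gives \eqref{e:poincare} with an additional weight $\sum_i\theta_i^\alpha$, where the $\theta_i$ are the masses of the atoms and $\alpha<1$. The weight is unbounded. We remove it with a second reweighting, which acts on all atoms at once. It has bounded action, and it expands $\Qb$ exponentially on the set where the weight is large.

\section{Reduction to an action estimate}\label{s:reduction}

In this section, $M$ is any closed connected manifold or convex body.

\subsection{The Dirichlet-Ferguson measure}\label{s:DF}
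Let $\eta=\{(s_i,y_i)\}$ be a Poisson process on $(0,\infty)\times M$ with intensity $\lambda\otimes m$, where $\lambda(\dd s)=\beta e^{-s}\dd s/s$. Set
$$S=\sum_is_i,\qquad\theta_i=s_i/S,\qquad\nu=\sum_i\theta_i\delta_{y_i}.$$
Then $\Qb$ is the law of $\nu$. The variable $S$ has the Gamma law of shape $\beta$ and is independent of $\nu$, see \cite{Ferguson,Kingman}. We write $\nu^{\theta,y}=(1-\theta)\nu+\theta\delta_y$ and
$$\kappa(\dd\theta,\dd y)=\beta(1-\theta)^{\beta-1}\,\frac{\dd\theta}{\theta}\,m(\dd y)\quad\text{on }(0,1)\times M .$$
For measurable $\Phi\geq0$ and bounded measurable $G$, one has
\begin{align}
\E\sum_i\Phi(\nu,\theta_i,y_i)&=\E\int\Phi(\nu^{\theta,y},\theta,y)\,\dd\kappa,\label{e:mecke}\\
\Var(G(\nu))&\leq\E\int\big(G(\nu^{\theta,y})-G(\nu)\big)^2\,\dd\kappa.\label{e:poisson}
\end{align}
These are the Mecke equation and the Poincar\'e inequality for the Poisson process $\eta$ \cite[Theorems~4.1 and~18.7]{LP}, after a change of variables. Indeed, adding the point $(s,y)$ to $\eta$ turns $\nu$ into $\nu^{\theta,y}$ with $\theta=s/(S+s)$. With $Z=S+s$, we have
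$$S^{\beta-1}e^{-S}\,s^{-1}e^{-s}\,\dd S\,\dd s=Z^{\beta-1}e^{-Z}\,\dd Z\;(1-\theta)^{\beta-1}\theta^{-1}\,\dd\theta,$$
and $Z$ integrates out. By \eqref{e:mecke}, $\E\sum_i\theta_i^a<\infty$ for every $a>0$.

\subsection{A general criterion for Poincar\'e inequalities}

\begin{theorem}\label{t:reduction}
Assume that the conclusion of Theorem~\ref{t:action} holds on $M$ for some $N\geq1$ and $K<\infty$. Then \eqref{e:poincare} holds with a constant depending only on $N$, $K$ and $\beta$.
\end{theorem}

Until the end of the section, constants depend only on $N,K,\beta$. Fix a cylinder function $F$, and set
$$G=F\circ\Cj,\qquad\Gamma=|\nabla_WF|^2\circ\Cj,\qquad\alpha=\frac1{2N},\qquad\Theta(\nu)=\sum_i\theta_i^\alpha .$$
Then $\Var_{\Pb}(F)=\Var(G)$, $\calE_0(F)=\E\Gamma$, and $\Theta<\infty$ almost surely. For $R\geq1$, let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,R]$ and to $0$ on $[2R,\infty)$, with $|\chi'|\leq2/R$. We first treat the region where $\Theta$ is bounded.

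\begin{lemma}\label{l:local}
The function $\widetilde G=\chi(\Theta)G$ satisfies
$$\Var(\widetilde G)\leq CR\,\big(\E\Gamma+\E[G^2\one_{\Theta\geq R}]\big).$$
\end{lemma}

\begin{proof}
Fix $\nu$ with $\Theta(\nu)<\infty$, and a point $y$ which is not an atom of $\nu$. For $t\in\R$, let $\vartheta(t)=e^t/(1+e^t)$ and $\nu_t=\nu^{\vartheta(t),y}$. In the variable $t$, the measure $\kappa$ becomes $\beta(1-\vartheta(t))^\beta\,\dd t\,m(\dd y)$. Both $\vartheta$ and $1-\vartheta$ vary by at most a factor $e$ on intervals of length one.

For $k\in\Z$ we have $\nu_{k+t}=\nu_k[t\one_y]$ and $\|\one_y\|_{L^N(\nu_k)}=\vartheta(k)^{2\alpha}$. By \eqref{e:action}, the action of $\Cj(\nu_t)$ on $[k,k+1]$ is at most $K\vartheta(k)^{2\alpha}$. Moreover $\Theta(\nu_t)=(1-\vartheta)^\alpha\Theta(\nu)+\vartheta^\alpha$, so that
$$\frac{\dd}{\dd t}\Theta(\nu_t)=\alpha\big(\vartheta^\alpha-\vartheta\,\Theta(\nu_t)\big),\qquad\Big|\frac{\dd}{\dd t}\chi(\Theta(\nu_t))\Big|\leq6\,\vartheta^\alpha\,\one_{R\leq\Theta(\nu_t)\leq2R}.$$
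Put $\Xi=\Gamma\one_{\Theta\leq2R}+G^2\one_{R\leq\Theta\leq2R}$ and $\gamma_k=(\int_k^{k+1}\Xi(\nu_t)\,\dd t)^{1/2}$. The product rule and the Cauchy-Schwarz inequality give
$$\int_k^{k+1}\Big|\frac{\dd}{\dd t}\widetilde G(\nu_t)\Big|\,\dd t\leq C\vartheta(k)^\alpha\gamma_k .$$
Since $\Cj$ is continuous, $\widetilde G(\nu_t)\to\widetilde G(\nu)$ as $t\to-\infty$. Summing over $k\leq t$ and using Cauchy-Schwarz again, we find
$$\big(\widetilde G(\nu_t)-\widetilde G(\nu)\big)^2\leq C\Big(\sum_{k\leq t}\frac{\vartheta(k)^{\alpha/2}}{(1-\vartheta(k))^{\beta/2}}\Big)\Big(\sum_{k\leq t}\vartheta(k)^{3\alpha/2}(1-\vartheta(k))^{\beta/2}\gamma_k^2\Big).$$
Up to a factor $2$, $\vartheta(t)$ equals $\min(e^t,1)$ and $1-\vartheta(t)$ equals $\min(e^{-t},1)$. Hence the first sum is at most $C(1-\vartheta(t))^{-\beta/2}$, and
$$\int_k^\infty(1-\vartheta(t))^{\beta/2}\,\dd t\leq C\big(1+\max(-k,0)\big)(1-\vartheta(k))^{\beta/2}\leq C\vartheta(k)^{-\alpha/2}(1-\vartheta(k))^{\beta/2}.$$
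It follows that
\begin{align*}
\int_\R\big(\widetilde G(\nu_t)-\widetilde G(\nu)\big)^2(1-\vartheta(t))^\beta\,\dd t
&\leq C\sum_k\vartheta(k)^\alpha(1-\vartheta(k))^\beta\gamma_k^2\\
&\leq C\int_\R\vartheta(t)^\alpha\,\Xi(\nu_t)(1-\vartheta(t))^\beta\,\dd t .
\end{align*}
We integrate in $y$ and $\nu$, and apply \eqref{e:poisson} and then \eqref{e:mecke}:
$$\Var(\widetilde G)\leq C\,\E\int\theta^\alpha\,\Xi(\nu^{\theta,y})\,\dd\kappa=C\,\E[\Theta\,\Xi]\leq2CR\,\E\,\Xi .\qedhere$$
\end{proof}

We next treat the region where $\Theta$ is large. We use Skorokhod's theorem \cite{Skorokhod} in the following form. If $q=q(s)>0$ satisfies $\int|q-1|\,\dd\lambda<\infty$, then the law of the Poisson process with intensity $q\lambda\otimes m$ has density $e^{-\int(q-1)\dd\lambda}\prod_iq(s_i)$ with respect to the law of $\eta$.

\begin{lemma}\label{l:tail}
For every $R\geq1$,
$$\E[G^2\one_{\Theta\geq R}]\leq C\,\E\Gamma+Ce^{-\alpha R/4}\,\E G^2 .$$
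\end{lemma}

\begin{proof}
For $t\in[0,1]$, consider the increasing diffeomorphism $\Phi_t(s)=s\exp(ts^\alpha)$ of $(0,\infty)$. Let $\eta_t=\{(\Phi_t(s_i),y_i)\}$, and let $\nu_t$ be the probability measure associated with $\eta_t$. The process $\eta_t$ is Poisson with intensity $q_t\lambda\otimes m$, where
$$q_t(\Phi_t(s))=\frac{e^{\Phi_t(s)-s}}{1+t\alpha s^\alpha}.$$
Near $0$ we have $q_t(s)=1+O(s^\alpha)$, and away from $0$ both $\lambda$ and $q_t\lambda$ are finite. Thus $q_t-1\in L^1(\lambda)$, and
$$\int(q_t-1)\,\dd\lambda=\lim_{\varepsilon\to0}\lambda\big([\Phi_t^{-1}(\varepsilon),\varepsilon]\big)=0 .$$
So the law of $\eta_t$ has density $Z_t(\eta)=\prod_iq_t(s_i)$ with respect to the law of $\eta$.

Consider the event $\Omega=\{\frac12\leq S\leq1,\ \Theta(\nu)\geq R\}$. On $\Omega$, all the $s_i$ are at most $1$, and $\sum_is_i^\alpha=S^\alpha\Theta\geq R/2$. Using $\log(1+x)\geq x/2$ on $[0,1]$, we get
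$$Z_t(\eta_t)\leq\exp\Big((e-1)S-\frac{t\alpha}2\sum_is_i^\alpha\Big)\leq e^{2-t\alpha R/4}\quad\text{on }\Omega .$$
Consequently, for every measurable $Y\geq0$ on $\calP(M)$,
\begin{equation}\label{e:compression}
\E[\one_\Omega Y(\nu_t)]\leq\E\big[Z_t(\eta)\one_{Z_t(\eta)\leq e^{2-t\alpha R/4}}\,Y(\nu)\big]\leq e^{2-t\alpha R/4}\,\E Y(\nu).
\end{equation}
On $\Omega$ we also have $\nu_t=\nu[tf]$, where $f=\sum_is_i^\alpha\one_{y_i}$ takes values in $[0,1]$. By \eqref{e:action} and Cauchy-Schwarz,
$$G(\nu)^2\leq2G(\nu_1)^2+2K\int_0^1\Gamma(\nu_t)\,\dd t\quad\text{on }\Omega .$$
We take expectations on $\Omega$ and use \eqref{e:compression}. This proves the lemma, because $S$ is independent of $\nu$ and the event $\{\frac12\leq S\leq1\}$ has a positive probability depending only on $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
We may assume that $\E G=0$. Put $\tau=\E[G^2\one_{\Theta\geq R}]$. Then $(\E\widetilde G)^2=(\E[G-\widetilde G])^2\leq\tau$, and therefore
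$$\E G^2\leq\E\widetilde G^2+\tau\leq\Var(\widetilde G)+2\tau .$$
By Lemmas~\ref{l:local} and~\ref{l:tail},
$$\E G^2\leq CR\,\E\Gamma+CRe^{-\alpha R/4}\,\E G^2,$$
with $C$ independent of $R$. It remains to choose $R$ such that $CRe^{-\alpha R/4}\leq\frac12$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:action}}\label{s:action}

In this section, $M$ is a flat torus, the unit sphere, or a uniformly convex body with smooth boundary. General convex bodies are reached in Appendix~\ref{a:reg}. All statements about $\partial M$ are to be ignored when $M$ is closed. The exponent $N$ is that of Theorem~\ref{t:action}, and constants depend only on $d$ and $\diam M$.

\subsection{The linearized operator}
Let $\nu$ be a smooth positive probability density, $u=u_\nu$, and $T=\exp(\nabla u)$. Then $u\in C^\infty(M)$, and $T$ is a diffeomorphism of $M$ with $T_\#\nu=m$. On the sphere, in addition, $|\nabla u|<\pi$. These facts are proved in \cite{Caffarelli,Urbas} for convex bodies, in \cite{Cordero} for tori, and in \cite{LoeperSphere} for the sphere.

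For a tangent vector $p$ of length $r$, set $H(p)=I$ and $J(p)=1$ in the flat cases. On the sphere, for $r<\pi$, let $H(p)$ act as $1$ on $\R p$ and as $r\cot r$ on $p^\perp$, and let $J(p)=(\sin r/r)^{d-1}$. In all cases $H\preceq I$. By \cite{CMS}, the differential of $T$ is
$$DT=(\dd\exp)_{\nabla u}\,A,\qquad A=\nabla^2u+H(\nabla u)\succ0,$$
and $J$ is the Jacobian of the exponential map. Hence $u$ solves
\begin{equation}\label{e:MA}
\calF[u]:=\calF(\nabla u,\nabla^2u)=\log\nu,\qquad\calF(p,X)=\log J(p)+\log\det(X+H(p)).
\end{equation}
Let $Lv$ be the derivative of $\calF[u+sv]$ at $s=0$. The corresponding variation of $T$ is $DT(A^{-1}\nabla v)$, so the variation of $T^*m=e^{\calF[u]}m$ is its Lie derivative along $A^{-1}\nabla v$. This gives
\begin{equation}\label{e:L}
Lv=\frac1\nu\dive\big(\nu A^{-1}\nabla v\big).
\end{equation}

If $M$ is a convex body, let $\varrho$ be the signed distance to $\partial M$, negative inside. It is convex, and smooth near $\partial M$. Let $n=\nabla\varrho$ be the outer normal. We have $\varrho\circ T=0$ on $\partial M$, and the linearization of this condition is
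$$Bv=\langle n\circ T,\nabla v\rangle\quad\text{on }\partial M .$$
The vector $A(n\circ T)=\nabla(\varrho\circ T)$ is a positive multiple of $n$. Hence $Bv$ is a positive multiple of the conormal derivative $\langle A^{-1}\nabla v,n\rangle$.

The next lemma contains the trace inequality of \cite[Lemma~4.4]{LM}. On the sphere, the concavity of $H$ is due to \cite{KM} and that of $\calF$ to \cite{Sei}. We need a finite exponent $N$, so we give a complete proof.

\begin{lemma}\label{l:concave}
At each point of $M$, the set of pairs $(p,X)$ with $X+H(p)\succ0$ is convex. Along every segment in this set, $\calF''\leq-(\calF')^2/N$. In particular, $\calF$ and $e^{\calF/N}$ are concave.
\end{lemma}

\begin{proof}
We start with the sphere. Put $b_j=(j^2\pi^2-|p|^2)^{-1}$ for $j\geq1$. The partial fraction expansion of the cotangent gives
$$\langle H(p)\xi,\xi\rangle=|\xi|^2-2\sum_{j\geq1}\frac{|p\wedge\xi|^2}{j^2\pi^2-|p|^2}.$$
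Each term of the series is the squared norm of a linear function of $p$, divided by a positive concave function. It is therefore convex, and $H$ is concave for the order $\preceq$. Next, let $\ell=\log(\sin r/r)=\sum_j\log(1-|p|^2/(j^2\pi^2))$. Along a segment,
$$\ell'=-2\langle p,p'\rangle\sum_jb_j,\qquad-\ell''=2|p'|^2\sum_jb_j+4\langle p,p'\rangle^2\sum_jb_j^2 .$$
Since $b_j\leq b_1/j^2$ and $(\pi^2/6)^2<3$, we obtain $-\ell''\geq(\ell')^2/3$. Thus
$$-(\log J)''\geq\frac{((\log J)')^2}{3d}.$$

We now treat all cases together. Along a segment, the matrix $A=X+H(p)$ satisfies $A''\preceq0$. This proves the convexity of the set, and gives
$$\calF'=\Tr(A^{-1}A')+(\log J)',\qquad-\calF''\geq\Tr\big((A^{-1}A')^2\big)-(\log J)''.$$
The matrix $A^{-1}A'$ is similar to the symmetric matrix $A^{-1/2}A'A^{-1/2}$. Its eigenvalues are therefore real, and
\begin{equation}\label{e:trace}
\Tr\big((A^{-1}A')^2\big)\geq\frac1d\big(\Tr(A^{-1}A')\big)^2 .
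\end{equation}
This is the claim in the flat cases. On the sphere, we conclude with the inequality $a^2/d+b^2/(3d)\geq(a+b)^2/(4d)$.
\end{proof}

As a first consequence, other potentials can serve as barriers. Let $\nu'$ be another smooth positive probability density, and $u'=u_{\nu'}$. Then
\begin{equation}\label{e:barrier}
L(u'-u)\geq N\big((\nu'/\nu)^{1/N}-1\big),\qquad B(u'-u)\leq0,\qquad\osc(u'-u)\leq(\diam M)^2 .
\end{equation}
The first inequality says that $e^{\calF/N}$ lies below its tangent plane. The second reads $\langle n\circ T,T'-T\rangle\leq0$, with $T'=\mathrm{id}+\nabla u'$, and holds because $M$ is convex. The third holds because $c$-convex functions have oscillation at most $\frac12(\diam M)^2$.

\subsection{A maximum principle which is uniform in the measure}
The ellipticity of $L$ degenerates as $\nu$ approaches a singular measure. The following bounds do not.

\begin{lemma}\label{l:max}
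Let $w\in C^2(M)$ satisfy $Bw\leq0$.
\begin{enumerate}
\item[(i)] If $Lw\geq-h$ with $h\geq0$ continuous, and if $\nu(w>a)\leq\frac12$, then $\max w\leq a+C\|h\|_{L^N(\nu)}$.
\item[(ii)] If $Bw=0$, then $\osc w\leq C\|Lw\|_{L^N(\nu)}$.
\item[(iii)] If $Lw\geq-b$ for a constant $b\geq0$, then $\max w\leq\int w\,\dd\nu+Cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By homogeneity, it suffices to prove that $\max w\leq a+C$ when $\|h\|_{L^N(\nu)}\leq1$. Let $E=\{w\geq a+1\}$ and $\varepsilon=(1-2^{-1/N})/3$. The function $(1+\varepsilon+\varepsilon h)\one_E$ is upper semicontinuous, and its norm in $L^N(\nu)$ is at most $2^{-1/N}+2\varepsilon<1$. It therefore lies below a smooth positive function $k$ with $\int k^N\dd\nu=1$. We apply \eqref{e:barrier} to $\nu'=k^N\nu$, and set
$$\widetilde w=w+\frac{u'-u}{N\varepsilon}.$$
Then $L\widetilde w\geq1$ on $E$, and $B\widetilde w\leq0$. Let $y$ be a maximum point of $\widetilde w$, and suppose that $w(y)>a+1$. Then $L\widetilde w>0$ near $y$. This is impossible if $y$ is an interior point. If $y\in\partial M$, Hopf's lemma gives $B\widetilde w(y)>0$, which is also impossible. Hence $w(y)\leq a+1$, and
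$$\max w\leq a+1+\frac{\osc(u'-u)}{N\varepsilon}\leq a+C .$$

(ii) Apply (i) to $w$ and to $-w$, at the level of a median of $w$, with $h=|Lw|$.

(iii) Let $\bar w=\int w\,\dd\nu$, and let $\zeta$ be smooth with $|\zeta|\leq1$. In view of \eqref{e:L}, the problem
$$Lz=\zeta-\int\zeta\,\dd\nu,\qquad Bz=0$$
has a smooth solution. By (ii), we may normalize it so that $-C\leq z\leq0$. Green's formula and the sign of $Bw$ give
$$\int\zeta\,(w-\bar w)\,\dd\nu=\int w\,Lz\,\dd\nu\leq\int z\,Lw\,\dd\nu\leq Cb .$$
Taking the supremum over $\zeta$ yields $\|w-\bar w\|_{L^1(\nu)}\leq Cb$. By Markov's inequality, (i) applies with $a=\bar w+2Cb$ and $h=b$.
\end{proof}

\subsection{The action estimate}

\begin{proof}[Proof of Theorem~\ref{t:action}]
By Appendix~\ref{a:reg}, we may assume that $M$ is as in this section, that $f$ is smooth, and that $\nu$ is smooth and positive. Put
$$\delta=\|f\|_{L^N(\nu)}\leq1,\qquad\nu_t=\nu[tf],\qquad f_t=f-\int f\,\dd\nu_t .$$
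Since $\nu_t\leq e^2\nu$, we have $\|f_t\|_{L^N(\nu_t)}\leq C\delta$. By Appendix~\ref{a:ift}, the potentials $u_t=u_{\nu_t}$ form a smooth curve in $C^2(M)$. After adding a function of $t$, we may assume that
\begin{equation}\label{e:normalization}
\int\dot u_t\,\dd\nu_t=0\quad\text{for all }t .
\end{equation}
Let $T_t,L_t,B_t$ be the objects associated with $\nu_t$.

We differentiate \eqref{e:MA} and the boundary condition once. This gives $L_t\dot u_t=f_t$ and $B_t\dot u_t=0$. By Lemma~\ref{l:max}(ii) and \eqref{e:normalization},
\begin{equation}\label{e:first}
\|\dot u_t\|_\infty\leq C\delta .
\end{equation}
We differentiate a second time. The concavity of $\calF$ and the convexity of $\varrho$ give
$$L_t\ddot u_t\geq\partial_t^2\log\nu_t=-\int f_t^2\,\dd\nu_t\geq-C\delta^2,\qquad B_t\ddot u_t=-\langle\nabla^2\varrho(T_t)\nabla\dot u_t,\nabla\dot u_t\rangle\leq0,$$
where we used $N\geq2$. Differentiating \eqref{e:normalization} gives $\int\ddot u_t\,\dd\nu_t=-\int\dot u_tf_t\,\dd\nu_t\leq C\delta^2$. By Lemma~\ref{l:max}(iii),
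\begin{equation}\label{e:second}
\ddot u_t\leq C\delta^2\quad\text{on }M .
\end{equation}

Let $m_\partial$ be the surface measure of $\partial M$ divided by the volume of $M$, and define
$$\sigma_t=(d+\Delta u_t)\,m-\langle\nabla u_t,n\rangle\,m_\partial .$$
This measure is nonnegative. Indeed $\nabla^2u_t\succeq-H\succeq-I$, and $\langle\nabla u_t(y),n(y)\rangle=\langle T_t(y)-y,n(y)\rangle\leq0$ for $y\in\partial M$. For $w\in C^1(M)$, integration by parts gives
$$\int w\,\dd\sigma_t=d\int w\,\dd m-\int\langle\nabla u_t,\nabla w\rangle\,\dd m .$$
Thus $\sigma_t$ has total mass $d$, and
$$\frac{\dd}{\dd t}\int\dot u_t\,\dd\sigma_t=\int\ddot u_t\,\dd\sigma_t-\int|\nabla\dot u_t|^2\,\dd m .$$
We integrate over $[0,1]$ and use \eqref{e:first} and \eqref{e:second}:
$$\int_0^1\!\!\int|\nabla\dot u_t|^2\,\dd m\,\dd t\leq d\,(C\delta^2+2C\delta)\leq K\delta .$$
Finally, the exponential maps of $M$ are $1$-Lipschitz, so $W_2(\mu_s,\mu_t)\leq\|\nabla u_s-\nabla u_t\|_{L^2(m)}$. This proves \eqref{e:action}.
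\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Theorems~\ref{t:action} and~\ref{t:reduction}.
\end{proof}

\section{Proof of Theorem~\ref{t:dim2}}\label{s:dim2}

Let $M$ be a flat two-dimensional torus. Constants now depend only on $\diam M$. As in \cite[Section~5]{LM}, we integrate the trace inequality against a nonnegative weight. The weight in \cite{LM} is strongly concave, and no such function exists on a torus. We use the potential itself instead.

\begin{lemma}\label{l:dim2}
For every $\nu\in\calP(M)$ and every bounded Borel function $f$,
$$W_2\big(\Cj(\nu),\Cj(\nu[f])\big)\leq C\int_0^1\Var_{\nu[tf]}(f)^{1/2}\,\dd t .$$
\end{lemma}

\begin{proof}
By Appendix~\ref{a:reg}, we may assume that the data are smooth and that $\nu>0$. As in Section~\ref{s:action}, we have $|\dot\mu_t|\leq\|\nabla\dot u_t\|_{L^2(m)}$ and $L_t\dot u_t=f_t$. It is therefore enough to prove, for smooth positive $\nu$ and smooth $v$, that
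\begin{equation}\label{e:coercive}
\int|\nabla v|^2\,\dd m\leq C\int(Lv)^2\,\dd\nu .
\end{equation}
On a two-dimensional torus, the expression $\int a\,\Tr(\cof(\nabla^2v)\nabla^2w)\,\dd m$ is symmetric in $(a,v,w)$, because cofactor matrices of Hessians are divergence free. Hence
$$2\int a\det\nabla^2v\,\dd m=-\int\langle\cof(\nabla^2a)\nabla v,\nabla v\rangle\,\dd m .$$
Take $a=u-\min u$, so that $0\leq a\leq C$ and $\cof\nabla^2a=\nu A^{-1}-I$. Since
$$2\det\nabla^2v=\nu\,\Big((Lv)^2-\Tr\big((A^{-1}\nabla^2v)^2\big)\Big),$$
we obtain
$$\int|\nabla v|^2\,\dd m+\int a\,\Tr\big((A^{-1}\nabla^2v)^2\big)\,\dd\nu=\int a\,(Lv)^2\,\dd\nu-\int v\,Lv\,\dd\nu .$$
The trace is nonnegative by \eqref{e:trace}. Since $\int Lv\,\dd\nu=0$, the last term is at most $\osc v\,\|Lv\|_{L^1(\nu)}$. Lemma~\ref{l:max}(ii), with $N=2$, now gives \eqref{e:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim2}]
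We use the notation of Section~\ref{s:reduction}, and order the atoms so that $s_1>s_2>\cdots$. Let $D_yG(\nu)$ be the derivative of $G(\nu[t\one_y])$ at $t=0$ if it exists, and $0$ otherwise.

Fix $n$, and condition on all the $y_i$ and on $(s_i)_{i>n}$. By Lemma~\ref{l:dim2}, $G$ is a Lipschitz function of $(\log s_1,\dots,\log s_n)$. The conditional law of this vector has a density. By Rademacher's theorem, $G$ is almost surely differentiable in these variables. Lemma~\ref{l:dim2} and \eqref{e:slope} then give, for all $a\in\R^n$,
$$\Big(\sum_{i\leq n}a_iD_{y_i}G\Big)^2\leq C\,\Gamma\,\Var_\nu\Big(\sum_{i\leq n}a_i\one_{y_i}\Big)\leq C\,\Gamma\sum_{i\leq n}a_i^2\theta_i .$$
We choose $a_i=D_{y_i}G/\theta_i$ and let $n\to\infty$, which gives $\sum_i(D_{y_i}G)^2/\theta_i\leq C\Gamma$. The first inequality with $n=1$ gives $(D_{y_1}G)^2\leq C\theta_1(1-\theta_1)\Gamma$. As $\theta_i\leq\frac12$ for $i\geq2$, we conclude that
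\begin{equation}\label{e:sumD}
\sum_i\frac{(D_{y_i}G)^2}{\theta_i(1-\theta_i)}\leq C\,\Gamma\quad\text{almost surely}.
\end{equation}

Now let $y$ be a point which is not an atom of $\nu$, and $g(\theta)=G(\nu^{\theta,y})$. This function is continuous on $[0,1]$ and locally Lipschitz on $(0,1)$, with $g'(\theta)=D_yG(\nu^{\theta,y})/(\theta(1-\theta))$ almost everywhere. From $(g(\theta)-g(0))^2\leq\theta\int_0^\theta(g')^2$ and Fubini's theorem,
$$\beta\int_0^1(g(\theta)-g(0))^2(1-\theta)^{\beta-1}\,\frac{\dd\theta}\theta\leq\int_0^1g'(\theta)^2(1-\theta)^\beta\,\dd\theta .$$
Together with \eqref{e:poisson}, \eqref{e:mecke} and \eqref{e:sumD}, this yields
$$\Var(G)\leq\frac1\beta\,\E\int\frac{(D_yG(\nu^{\theta,y}))^2}{\theta(1-\theta)}\,\dd\kappa=\frac1\beta\,\E\sum_i\frac{(D_{y_i}G)^2}{\theta_i(1-\theta_i)}\leq\frac C\beta\,\E\Gamma .\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{t:notclosable}}\label{s:negative}

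Let $M=\R^d/\Z^d$, let $e_1,\dots,e_d$ be the canonical basis, and let $o=(\frac12,\dots,\frac12)$. We show that with positive probability, $\mu$ splits into clusters whose barycenters satisfy an exact linear relation.

\begin{lemma}\label{l:clusters}
With positive $\Pb$-probability, $\mu$ is a sum of $2d$ nonzero measures $\mu_k^\pm$, $1\leq k\leq d$, such that $\mu_k^\pm$ is supported within distance $\frac1{25}$ of $o\pm\frac14e_k$, and the barycenters of $\mu_1^+$ and $\mu_1^-$ differ by a multiple of $e_1$.
\end{lemma}

\begin{proof}
Call $\psi:\R^d\to\R$ \emph{admissible} if it is convex and $\psi-\frac12|\cdot|^2$ is $\Z^d$-periodic. Let $\psi^*$ be its Legendre transform, and set $\MA(\psi)=(\nabla\psi^*)_\#m\in\calP(M)$. The mass of $\MA(\psi)$ at a point $y$ is the volume of $\partial\psi(y)$. Up to a constant, $\psi=u_\nu+\frac12|\cdot|^2$ is the only admissible function with $\MA(\psi)=\nu$, and $\Cj(\nu)=(\nabla\psi)_\#m$.

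We need the comparison principle: for admissible $\psi$ and $\widetilde\psi$,
\begin{equation}\label{e:comparison}
\MA(\widetilde\psi)(U)\leq\MA(\psi)(U),\qquad\text{where }U=\{\widetilde\psi>\psi\}.
\end{equation}
To check it, let $y=\nabla\psi^*(x)$ and $\widetilde y=\nabla\widetilde\psi^*(x)$. If $\widetilde y\in U$, then
$$\psi(y)-\langle x,y\rangle\leq\psi(\widetilde y)-\langle x,\widetilde y\rangle<\widetilde\psi(\widetilde y)-\langle x,\widetilde y\rangle\leq\widetilde\psi(y)-\langle x,y\rangle,$$
so $y\in U$.

\smallskip\noindent\emph{Step 1: two atoms.}
Let $(y_1,y_2,h)$ be close to $(0,o,\frac18)$. Divide the cube $Q=y_1+[0,1]^d$ into $2d$ pyramids $\Pi_k^\pm$ with apex $y_2$, where the base of $\Pi_k^\pm$ is the facet with outer normal $\pm e_k$. Let $\ell$ be the affine function which agrees with $\frac12|\cdot|^2$ at the vertices of $Q$. Let $\Psi$ be affine on each pyramid, equal to $\ell$ on $\partial Q$ and to $\ell(y_2)-h$ at $y_2$. We extend $\Psi$ to $\R^d$ so that $\Psi-\frac12|\cdot|^2$ is periodic. It is continuous, and its gradient on $\Pi_k^\pm$ is
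$$q_k^\pm=y_1+o\pm\frac{h}{r_k^\pm}\,e_k,$$
where $r_k^\pm$ is the height of the pyramid.

When $(y_1,y_2,h)=(0,o,\frac18)$, we have $q_k^\pm=o\pm\frac14e_k$. The normal derivative of $\Psi$ then increases by $\sqrt2/4$ across the faces inside $Q$, and by $\frac12$ across the facets of $Q$. So $\Psi$ is admissible, and $\MA(\Psi)$ equals
$$\nu^\circ=(1-\theta^\circ)\delta_0+\theta^\circ\delta_o,\qquad\theta^\circ=2^{-d}/d!\,.$$
We fix a neighborhood $\mathcal N$ of $(0,o,\frac18)$ in which all these jumps are at least $\frac14$, and in which $|q_k^\pm-(o\pm\frac14e_k)|\leq\frac1{50}$.

\smallskip\noindent\emph{Step 2: the event.}
By the stick-breaking representation \cite{Sethuraman}, the measure
$$\nu=V_1\delta_{y_1}+(1-V_1)V_2\,\delta_{y_2}+(1-V_1)(1-V_2)\,\nu'$$
has law $\Qb$ if $V_1,V_2\sim\mathrm{Beta}(1,\beta)$, $y_1,y_2\sim m$ and $\nu'\sim\Qb$ are independent. Write $\nu'=\sum_{i\geq3}\theta_i'\delta_{y_i}$ and $\theta_i=\nu(\{y_i\})$. Given $y_1,y_2$ near $0,o$, let $\varepsilon_i$ be the distance from $y_i$ to the boundary of the pyramid containing it. The $y_i$ are uniform and independent of the weights, so $\E\varepsilon_i^{-1/2}\leq C$. Hence $\sum_i(\theta_i')^{1/(2d)}\varepsilon_i^{-1/2}$ has finite expectation, and $\sum_i(\theta_i')^{1/d}/\varepsilon_i<\infty$ almost surely.

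We require $(y_1,y_2,V_1)$ to be close to $(0,o,1-\theta^\circ)$, and $V_2$ to be close enough to $1$, depending on the last sum. This defines an event of positive probability on which $\nu$ is as close to $\nu^\circ$ as we wish, has full support, and satisfies
\begin{equation}\label{e:smalltail}
\sum_{i\geq3}\frac{d\,\theta_i^{1/d}}{\varepsilon_i}\leq\frac1{50}.
\end{equation}
Let $\psi=u_\nu+\frac12|\cdot|^2$ with $u_\nu(y_1)=0$, and put $h=\ell(y_2)-\psi(y_2)$. By the continuity of $\nu\mapsto u_\nu$, we may assume that $(y_1,y_2,h)\in\mathcal N$. The corresponding function $\Psi$ agrees with $\psi$ at the vertices of all pyramids. Hence $\psi\leq\Psi$ by convexity.

\smallskip\noindent\emph{Step 3: a lower barrier.}
For $i\geq3$, consider the pyramid containing $y_i$. Let $w_i$ be the convex cone function on it which vanishes on its boundary and equals $-d\,\theta_i^{1/d}$ at $y_i$. We extend $w_i$ by zero to $Q$, and then periodically. Its Lipschitz constant is $d\,\theta_i^{1/d}/\varepsilon_i$. Since the pyramid has diameter at most $\sqrt d$, the subdifferential of the cone at $y_i$ contains a ball of radius $\sqrt d\,\theta_i^{1/d}$. This ball has volume at least $2^d\theta_i$.

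The sum $w=\sum_iw_i$ is convex on each pyramid and vanishes on its boundary. By \eqref{e:smalltail}, it is $\frac1{50}$-Lipschitz. Consider a line with direction $\xi$ which crosses a face with unit normal $n$ at a relative interior point. At that point, the derivative of $\Psi+w$ along the line jumps by at least $(\frac14-\frac2{50})|\langle\xi,n\rangle|\geq0$. Thus $\Psi+w$ is convex along almost every line, and it is admissible. Moreover, $\MA(\Psi+w)$ has mass at least $2^d\theta_i$ at $y_i$ for $i\geq3$.

The open set $U=\{\Psi+w>\psi\}$ contains neither $y_1$ nor $y_2$. So \eqref{e:comparison} gives $2^d\nu(U)\leq\nu(U)$. Since $\nu$ has full support, $U$ is empty. We have shown that
$$w\leq\psi-\Psi\leq0 .$$

\smallskip\noindent\emph{Step 4: conclusion.}
On each pyramid $\Pi$, the function $\psi-\Psi$ is convex and lies between $-\frac1{50}\dist(\cdot,\partial\Pi)$ and $0$. Its gradient is therefore bounded by $\frac1{50}$, and has integral zero over $\Pi$. Consequently $\mu_k^\pm=(\nabla\psi)_\#(m|_{\Pi_k^\pm})$ is supported within distance $\frac1{50}$ of $q_k^\pm$, and its barycenter is exactly $q_k^\pm$. Since $q_1^+-q_1^-\in\R e_1$, the lemma follows.
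\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:notclosable}]
Let $\zeta_\pm$ be a smooth function equal to $1$ on the ball of radius $\frac1{20}$ around $o\pm\frac14e_1$, and supported in the concentric ball of radius $\frac1{10}$. Denote by $x_2$ the second coordinate on $(0,1)^d$, and define
$$a_\pm(\mu)=\int\zeta_\pm\,\dd\mu,\qquad F(\mu)=a_-(\mu)\int x_2\,\zeta_+\,\dd\mu-a_+(\mu)\int x_2\,\zeta_-\,\dd\mu .$$
This is a cylinder function. The points $o\pm\frac14e_k$ are at mutual distance at least $\frac13$. Hence, for $\mu$ as in Lemma~\ref{l:clusters}, we have $F(\mu)=0$, and $\nabla_WF(\mu)=(a_-\zeta_+-a_+\zeta_-)e_2$ on the support of $\mu$. This field has squared norm $a_+a_-(a_++a_-)>0$. Therefore
$$c_0:=\int_{\{F=0\}}|\nabla_WF|^2\,\dd\Pb>0 .$$

Choose $\omega\in C_c^\infty(\R)$ with $\omega'(0)=1$, and let $F_n=\omega(nF)/n$. These cylinder functions tend to $0$ uniformly. By dominated convergence, their gradients $\omega'(nF)\nabla_WF$ converge in mean square to $\one_{\{F=0\}}\nabla_WF$. Thus $(F_n)$ is a Cauchy sequence for $\calE_0$, while $\calE_0(F_n)\to c_0>0$. So $\calE_0$ is not closable. Finally,
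$$\calE(F)\leq\lim_{n\to\infty}\calE_0(F-F_n)=\calE_0(F)-c_0 .\qedhere$$
\end{proof}

\appendix

\section{Omitted Proofs}\label{a:omitted}

\subsection{Smooth dependence on time}\label{a:ift}
Let $M$ be as in Section~\ref{s:action}, and let $\nu_t$ be positive probability densities, jointly smooth in time and space. We show that the potentials $u_t=u_{\nu_t}$, normalized by $\int u_t\,\dd m=0$, form a smooth curve in $C^{2,1/2}(M)$. The argument follows \cite{LoeperPolar,GS}.

Fix $t_0$, and consider the map
$$(u,c)\mapsto\big(\calF[u]-c,\ \varrho(\mathrm{id}+\nabla u)|_{\partial M}\big)\in C^{1/2}(M)\times C^{1,1/2}(\partial M),$$
defined for $u\in C^{2,1/2}(M)$ of mean zero and $c\in\R$. It is smooth near $(u_{t_0},0)$, with differential $(v,c)\mapsto(Lv-c,Bv)$. By \eqref{e:L}, inverting this differential amounts to solving a Neumann problem, whose compatibility condition holds for exactly one value of $c$. By Schauder theory \cite[Chapter~6]{GT}, the differential is an isomorphism. The implicit function theorem gives a smooth curve $(\widetilde u_t,c_t)$, for $t$ near $t_0$, such that $\calF[\widetilde u_t]=\log\nu_t+c_t$ and $\mathrm{id}+\nabla\widetilde u_t$ maps $\partial M$ into $\partial M$.

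It remains to check that $\widetilde u_t=u_t$. Suppose that $c_t\geq0$. The concavity of $\calF$ gives $L_t(\widetilde u_t-u_t)\geq0$, and the convexity of $M$ gives $B_t(\widetilde u_t-u_t)\leq0$. By the strong maximum principle and Hopf's lemma, $\widetilde u_t-u_t$ is constant, hence zero. If $c_t\leq0$, we exchange the two functions and linearize at $\widetilde u_t$. For $t$ near $t_0$, this linearization is still elliptic with an oblique boundary operator, so the same argument applies.

\subsection{Regularization of $\nu$, $f$ and $M$}\label{a:reg}
By \eqref{e:partition}, the action is lower semicontinuous under pointwise convergence of curves. We use this twice to reduce Theorem~\ref{t:action} to the smooth case. The same two approximations apply to Lemma~\ref{l:dim2}, both sides of which pass to the limit.

First, a Borel function $f$ with $|f|\leq1$ is the limit in $L^N(\nu)$ of smooth functions $f_j$ with $|f_j|\leq1$. When $M$ is a convex body, we take the $f_j$ to be defined on $\R^d$. Then $\nu[tf_j]\to\nu[tf]$ for each $t$. Since $\Cj$ is continuous, we may assume that $f$ is smooth.

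Second, let $M$ be closed, and choose smooth positive densities $\nu^j$ converging weakly to $\nu$. As $f$ is continuous, $\nu^j[tf]\to\nu[tf]$ and $\|f\|_{L^N(\nu^j)}\to\|f\|_{L^N(\nu)}$. We conclude again by the continuity of $\Cj$.

If $M$ is a convex body, choose smooth uniformly convex bodies $M_j\supset M$ converging to $M$ in the Hausdorff distance, and take $\nu^j$ smooth and positive on $M_j$. The constant $K$ stays bounded along this sequence. We must check that $\Cj_{M_j}(\nu^j[tf])\to\Cj_M(\nu[tf])$. Let $m_j$ be the uniform probability measure on $M_j$, and let $\phi_j$ be the convex Brenier potential from $m_j$ to $\nu^j[tf]$, vanishing at a fixed point of $M$. The $\phi_j$ are uniformly Lipschitz. The gradient of any uniform limit point pushes $m$ to $\nu[tf]$. By uniqueness, $\phi_j$ converges uniformly on $M$ to the Brenier potential $\phi$ of that measure. Consequently, the convex functions
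$$\psi_j(y)=\max_{x\in M_j}\{\langle x,y\rangle-\phi_j(x)\}$$
converge locally uniformly on $\R^d$ to $\psi(y)=\max_{x\in M}\{\langle x,y\rangle-\phi(x)\}$. Their gradients are bounded and converge almost everywhere. Hence $(\nabla\psi_j)_\#m_j\to(\nabla\psi)_\#m$, which is the required convergence.

\end{document}
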